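\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\D{\mathbb D}
\def\bS{\mathbb S}
\def\cP{\mathcal P}
\def\qand{\quad\text{and}\quad}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An explicit cap, and a short proof that chaotic and elliptic
behaviors coexist on every analytic symplectic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Berger's theorem that every closed analytic
symplectic surface carries an analytic symplectomorphism with positive
metric entropy and integrable elliptic islands. The integrable disk at
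the heart of the original proof was built by a sequence of surgeries.
Here it is given by one trigonometric formula.
\end{abstract}

\begin{theo}[Berger \cite{Be23}]\label{main}
Let $S$ be a closed analytic surface and $\Omega$ an analytic symplectic
form on $S$. Then some analytic diffeomorphism $f$ of $S$ preserves
$\Omega$ and has both:
\begin{enumerate}
\item positive metric entropy,
\item elliptic islands.
\end{enumerate}
\end{theo}

Analytic means real analytic. The Lyapunov exponent
$\Lambda(z):=\lim\frac1n\log\|D_zf^n\|\ge0$ is defined almost everywhere
for the area, and the \emph{metric entropy} is its average (Pesin's
formula \cite{Pe77}). By an \emph{elliptic island} we mean an invariant
disk with smooth boundary, such that the restriction of $f$ to the
boundary is conjugate to an irrational rotation. The components of $S$ can
be treated one at a time, so we assume $S$ connected.

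\begin{remark}
The proof also recovers the integrability statement of \cite{Be23}. There
are four invariant disks on which $f$ is the time one map of an analytic
Hamiltonian, and $\Lambda=\log(3+2\sqrt2)$ almost everywhere outside them.
\end{remark}

\section{Introduction}

\subsection{History of the theorem}

Katok \cite{Ka79} constructed smooth conservative maps with positive
metric entropy on all surfaces, and Gerber \cite{Ge85} obtained analytic
ones in the pseudo-Anosov classes. Przytycki \cite{Pr82} found a smooth
map of the torus in which a region of positive entropy surrounds elliptic
islands, and raised the question of an analytic example; see also Liverani
\cite{Li04}. Berger and Turaev used a related smooth map of the disk in
their proof of Herman's positive entropy conjecture \cite{BT19}.

Berger \cite{Be23} answered Przytycki's question by proving
Theorem~\ref{main}. More recently, the preprints \cite{OA26,Sl26} showed
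that the standard map has positive metric entropy at all large parameters.
Together with Duarte's islands \cite{Du94}, this gives further examples on
the torus, through much harder estimates.

Our aim is to simplify Berger's proof. The new argument also gives the
following on every surface. It is obtained for the torus in \cite{Be23}
(all our references to that paper are to its arXiv version).

\begin{corollary}\label{isotopy}
In Theorem~\ref{main}, the map $f$ can be chosen isotopic to the identity.
\end{corollary}

No statement of \cite{Be23} or \cite{BT19} is used below. We do not
revisit the other results of \cite{Be23}, on robustness and on
pseudo-Anosov classes.

\subsection{Idea and plan of the proof}

The general scheme is Berger's. A linear Anosov map, divided by $-id$ and
blown up at four fixed points, gives a chaotic map of a sphere with four
holes; this step comes from \cite{Ka79,Pr82,BT19}. Near each boundary
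circle $\{r=0\}$, the map is generated by the Hamiltonian $r\sin\theta$
for the form $dr\wedge d\theta$. The difficulty is to close each hole
analytically by a \emph{cap}, that is, an integrable disk with exactly
this germ along its boundary.

In \cite[\S\S2.3--2.5]{Be23} the cap is made by extending the flow beyond
the boundary, cutting out a suitable domain, identifying two flow boxes,
recognizing the quotient as a disk with two holes, constructing
action-angle coordinates around these holes, and blowing them down. We
replace all these steps by one observation:
\begin{center}
\emph{Up to a change of coordinates, the boundary germ is unaffected\\
when an odd function of $r$ is added to the density of the area form.}
\end{center}
This leaves enough freedom to write a cap down. Let $(\rho,\theta)$ be
polar coordinates on the disk of radius $\pi$, and substitute
$r=\sin\rho$. The Hamiltonian becomes $\sin\rho\sin\theta$, which is
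analytic on the whole disk. The form becomes
$\cos\rho\,d\rho\wedge d\theta$, which is singular at the center and
vanishes at $\rho=\pi/2$. Multiplying it by $\rho/\pi$ removes the
singularity. Subtracting $\frac2\pi\sin\rho\,d\rho\wedge d\theta$ then
removes the zeros. Near the boundary, both corrections are odd in $r$.

The gluing rule and the chaotic map are recalled in
\S\S\ref{glue}--\ref{chaos}. The new part is \S\S\ref{odd}--\ref{cap},
where we prove the observation and check the formula. In \S\ref{proofA}
one arrangement of the pieces gives Theorem~\ref{main} in every genus.
Corollary~\ref{isotopy} is proved separately in \S\ref{proofB}.

\section{An explicit cap for the sphere with four holes}

\subsection{Pieces, and how to glue them}\label{glue}

The Hamiltonian vector field $X$ of a function $H$ for an area form
$\omega$ is defined by $\iota_X\omega=dH$. On the cylinder
$\R\times\R/2\pi\Z$, with coordinates $(r,\theta)$, our model is
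\[
\omega_0:=dr\wedge d\theta,\qquad H_0:=r\sin\theta,\qquad
X_0=r\cos\theta\,\partial_r-\sin\theta\,\partial_\theta .
\]
The flow $\phi^t$ of $X_0$ is complete and analytic. It preserves
$\omega_0$, $H_0$ and the sign of $r$. We fix $\tau:=2\log(3+2\sqrt2)$.

A \emph{piece} is a compact analytic surface with boundary, with an
analytic area form $\omega$ and an analytic diffeomorphism $f$ preserving
$\omega$, such that each boundary circle has an analytic collar chart
$(r,\theta)\in[0,\epsilon)\times\R/2\pi\Z$ in which
\[
\omega=\omega_0\qand f=\phi^\tau\qquad\text{for $r$ small.}
\]

Any two boundary circles of pieces can be glued together. Indeed, the
involution $\sigma(r,\theta):=(-r,-\theta)$ preserves $\omega_0$ and
$H_0$, so it commutes with $\phi^\tau$. Identify the point $(0,\theta)$ of
the first circle with the point $(0,-\theta)$ of the second. The first
collar chart, and the second one followed by $\sigma$, form a single chart
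onto $(-\epsilon,\epsilon)\times\R/2\pi\Z$, analytically compatible with
the interior charts. In this chart the form is $\omega_0$ and the map is
$\phi^\tau$ on both sides of the seam. Hence the glued surface, form and
map are analytic.

\subsection{A chaotic piece: the sphere with four holes}\label{chaos}

The symmetric matrix
$A:=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)\in SL_2(\Z)$
has eigenvalues $3\pm2\sqrt2=e^{\pm\tau/2}$. In suitable orthonormal
coordinates $(x,y)$ it reads $(x,y)\mapsto(e^{\tau/2}x,e^{-\tau/2}y)$.
This is the time $\tau$ map of the Hamiltonian $xy/2$ for the form
$dx\wedge dy$.

On $\T^2=\R^2/\Z^2$, let $\cP:=(\frac12\Z^2)/\Z^2$ be the set of the four
fixed points of $-id$. They are fixed by $A$, since $A\equiv id$ modulo
$2$. The quotient $\Sigma^\circ:=(\T^2\setminus\cP)/\{\pm id\}$ is a
sphere with four punctures. The map $A$, the form $dx\wedge dy$ and the
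flat metric descend to it.

Center the coordinates $(x,y)$ at a point of $\cP$. The formula
\[
x+iy=\pm\,2\sqrt r\,e^{i\theta/2},\qquad
(r,\theta)\in(0,\epsilon)\times\R/2\pi\Z,
\]
defines an analytic chart of $\Sigma^\circ$ around the corresponding
puncture. In this chart $dx\wedge dy=\omega_0$ and $xy/2=H_0$, so $A$
reads $\phi^\tau$ for $r$ small. Adding the circle $\{r=0\}$ at each
puncture therefore gives a piece $(\Sigma,\omega_\Sigma,f_\Sigma)$, which
is a sphere with four holes.

For the flat metric, $\|D_zf_\Sigma^n\|=e^{n\tau/2}$ at every
$z\in\Sigma^\circ$. By Poincar\'e recurrence, almost every orbit returns
infinitely often to some compact subset of $\Sigma^\circ$. On such a
subset the flat metric is comparable to any smooth metric of $\Sigma$.
Computing the limit $\Lambda$ along these returns, we get
\begin{equation}\label{exponent}
\Lambda=\tau/2>0\quad\text{almost everywhere on }\Sigma .
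\end{equation}

\subsection{Odd terms in the area form do not matter}\label{odd}

The proof of the next lemma corrects an area form by sliding points along
the level curves of a function. This device is classical; compare the
isochore Morse lemma \cite{CV79}. Here the sliding time is explicit.

\begin{lemma}\label{slide}
Let $N$ be a compact analytic surface bounded by one circle, with an
analytic area form $\omega$ and an analytic function $H$. Assume that in
an analytic collar chart $(r,\theta)\in[0,\epsilon)\times\R/2\pi\Z$,
\[
H=r\sin\theta\qand
\omega=\big(1+r\,b(r\cos\theta,r\sin\theta)\big)\,\omega_0 ,
\]
with $b$ analytic near $0\in\R^2$. Then $(N,\omega)$, endowed with the
time $\tau$ map of $H$, is a piece.

The assumption on $\omega$ holds in particular if
$\omega=(1+a(r))\,\omega_0$ with $a$ odd and analytic near $0$.
\end{lemma}

\begin{proof}
Put $p:=r\cos\theta$ and $q:=r\sin\theta$. Then $X_0p=r$ and $X_0q=0$.
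Hence the function
\[
u:=\int_0^p b(s,q)\,ds,
\]
which is analytic near the circle $C:=\{r=0\}$ of the cylinder, satisfies
$X_0u=r\,b(p,q)$. Define $\Phi(z):=\phi^{u(z)}(z)$. This analytic map
preserves $H_0$ and the sign of $r$. With $t=u(z)$, its differential is
\[
D_z\Phi(v)=D_z\phi^t\big(v+du(v)\,X_0(z)\big).
\]
The linear map $v\mapsto v+du(v)X_0$ has determinant $1+X_0u$, and
$\phi^t$ preserves $\omega_0$. Thus
\[
\Phi^*\omega_0=(1+X_0u)\,\omega_0=\omega\qand H_0\circ\Phi=H .
\]
On $C$ we have $u=X_0u=0$. So $\Phi$ fixes the compact curve $C$ pointwise
with Jacobian $1$, and is a diffeomorphism between neighborhoods of $C$.

We take $\Phi$ as the new collar chart of $N$. In it the form is
$\omega_0$ and the Hamiltonian vector field of $H$ is $X_0$. This field is
tangent to the boundary. So its flow on $N$ is complete, and its time
$\tau$ map is $\phi^\tau$ for $r$ small.

Finally, an odd analytic germ can be written
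$a(r)=r\,\beta(r^2)=r\,\beta(p^2+q^2)$ with $\beta$ analytic.
\end{proof}

\subsection{An integrable piece: the cap}\label{cap}

Let $\D\subset\R^2$ be the closed disk of radius $\pi$, with polar
coordinates $(\rho,\theta)$. We set
\begin{equation}\label{formula}
\boxed{\;H_\D:=\sin\rho\,\sin\theta\qand
\omega_\D:=\tfrac1\pi\,(\rho\cos\rho-2\sin\rho)\,d\rho\wedge d\theta .\;}
\end{equation}

\begin{proposition}\label{propcap}
The disk $(\D,\omega_\D)$, endowed with the time $\tau$ map $f_\D$ of
$H_\D$, is a piece. It contains two disjoint elliptic islands.
\end{proposition}

\begin{proof}
\underline{The formula defines an analytic system.}
In Cartesian coordinates $(\xi,\eta)$,
\[
H_\D=\frac{\sin\rho}\rho\,\eta\qand
\omega_\D=\frac1\pi\Big(\cos\rho-2\,\frac{\sin\rho}\rho\Big)\,
d\xi\wedge d\eta .
\]
Both are analytic, because $\cos\rho$ and $\sin\rho/\rho$ are entire
functions of $\rho^2=\xi^2+\eta^2$. The expression in parentheses is
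negative on $[0,\pi]$. On $[0,\pi/2)$ this follows from
$\tan\rho\ge\rho$. On $[\pi/2,\pi]$ we have $\cos\rho\le0\le\sin\rho$, and
the two do not vanish together. So $\omega_\D$ is an area form.

\smallskip
\underline{The boundary.}
Near $\partial\D$ we use the collar coordinate $r:=\sin\rho$. Then
$\rho=\pi-\arcsin r$ and $dr=\cos\rho\,d\rho$, with
$\cos\rho=-\sqrt{1-r^2}$. We obtain $H_\D=r\sin\theta$ and
\begin{equation}\label{collar}
\omega_\D=\frac{\rho-2\tan\rho}\pi\,\omega_0=(1+a(r))\,\omega_0,
\qquad
a(r):=\frac1\pi\Big(\frac{2r}{\sqrt{1-r^2}}-\arcsin r\Big).
\end{equation}
The function $a$ is odd, so $\D$ is a piece by Lemma~\ref{slide}.

\smallskip
\underline{The islands.}
In the coordinates $(\rho,\theta)$, the set $\{H_\D>0\}$ is the square
$(0,\pi)^2$. There $\log H_\D$ is strictly concave and tends to $-\infty$
at the boundary. Its only critical point is $(\frac\pi2,\frac\pi2)$, where
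$H_\D=1$. So for $0<h<1$ the set $\{H_\D\ge h\}$ is an invariant disk,
bounded by a periodic orbit of the flow. The period $T(h)$ is continuous
in $h$. Parametrizing this orbit by time conjugates $f_\D$ on it,
analytically, to the rotation by $\tau/T(h)$ of $\R/\Z$.

The orbit contains the two points where $\sin\rho=\sin\theta=\sqrt h$ and
$\rho>\pi/2$. As $h\to0$, they tend to $(\pi,0)$ and $(\pi,\pi)$, which
are two distinct equilibria. Hence $T(h)\to\infty$. The continuous
function $\tau/T$ is therefore not constant, and it is irrational at some
$h$. For this $h$, the disk $\{H_\D\ge h\}$ is an elliptic island. The
same argument gives an island in $\{H_\D<0\}$.
\end{proof}

\section{Applications of the cap}

\subsection{Proof of Theorem \ref{main}}\label{proofA}

Gluing produces an abstract surface. To carry the dynamics to the
prescribed $(S,\Omega)$ we use the analytic form of Moser's theorem
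\cite{Mo65}, which is well known (see also \cite{KL00}). We recall its
proof at the end of this subsection.

\begin{lemma}\label{moser}
Let $(S,\Omega)$ and $(M,\omega)$ be closed, connected, analytic
symplectic surfaces of the same genus. Then $\psi^*\omega=c\,\Omega$ for
some analytic diffeomorphism $\psi:S\to M$ and some constant $c>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be the genus of $S$. Place $g+1$ copies of $\Sigma$ in a row, each
with two boundary circles on its left and two on its right. Glue each copy
to the next along two circles, as in \S\ref{glue}. Then glue a copy of
$\D$ to each of the four remaining circles.

We obtain a closed, connected, analytic symplectic surface $(M,\omega)$
with an analytic symplectomorphism $f_M$. Its Euler characteristic is
$-2(g+1)+4=2-2g$, so its genus is $g$. The map $f_M$ has positive metric
entropy by \eqref{exponent}, and elliptic islands by
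Proposition~\ref{propcap}. On the four caps it is the time one map of
$\tau H_\D$, and $\Lambda=\tau/2$ almost everywhere else. With $\psi$
given by Lemma~\ref{moser}, the map $f:=\psi^{-1}\circ f_M\circ\psi$
preserves $\Omega$. It satisfies the theorem and the remark following it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moser}]
Every closed analytic manifold embeds analytically in a Euclidean space
\cite{Mor58,Gr58}. So it has an analytic Riemannian metric. Moreover, a
smooth map between two such manifolds is a $C^1$-limit of analytic maps:
approximate it by a polynomial map, and compose with the nearest point
projection onto the target. Hence there is an orientation preserving
analytic diffeomorphism $\psi_0:S\to M$.

Put $\Omega_1:=\psi_0^*\omega$ and $\Omega_0:=c\,\Omega$, with $c>0$
chosen so that their integrals agree. For an analytic metric on $S$, the
Poisson equation $d{*}dv=\Omega_1-\Omega_0$ then has a solution $v$. It is
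analytic, like every solution of a linear elliptic equation with analytic
coefficients and analytic right-hand side \cite[\S7.5]{Ho63}. The forms
$\Omega_t:=(1-t)\Omega_0+t\Omega_1$, $0\le t\le1$, do not vanish. So
$\iota_{Y_t}\Omega_t=-{*}dv$ defines an analytic time-dependent vector
field $Y_t$. Its flow $\zeta_t$ satisfies
\[
\tfrac d{dt}\,\zeta_t^*\Omega_t
=\zeta_t^*\big(-d{*}dv+\Omega_1-\Omega_0\big)=0 .
\]
Thus $\zeta_1^*\Omega_1=\Omega_0$, and we take
$\psi:=\psi_0\circ\zeta_1$.
\end{proof}

\subsection{Proof of Corollary \ref{isotopy}}\label{proofB}

We put all the genus into one integrable piece, obtained by pulling back
\eqref{formula}. The map
\[
(\rho,\theta)\mapsto(\sin\rho\cos\theta,\ \sin\rho\sin\theta,\ \cos\rho)
\]
identifies the interior of $\D$ analytically with the unit sphere $\bS^2$
minus the point $o:=(0,0,-1)$. The first two coordinates $(p,q)$ form a
chart at $o$, whose polar coordinates are the $(r,\theta)$ of
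\eqref{collar}.

There is a smooth map $S\to\bS^2$ for which $o$ is a regular value with a
single preimage: collapse the complement of a disk to $-o$. This property
is $C^1$-open, so some analytic map $F:S\to\bS^2$ has it too. We use
$(p,q)\circ F$ as a chart at $m:=F^{-1}(o)$. Let $N$ be the surface
obtained from $S\setminus\{m\}$ by adding the circle $\{r=0\}$.

Near $m$ we have $\Omega=k(p,q)\,dp\wedge dq=r\,k(p,q)\,\omega_0$ with $k$
analytic. Changing the sign of $\Omega$ if necessary, we assume $k>0$. For
a constant $K>0$, set on $S\setminus\{m\}$
\[
H_N:=H_\D\circ F\qand\omega_N:=F^*\omega_\D+K\,\Omega .
\]
By \eqref{collar}, near $\partial N$ these read
\[
H_N=r\sin\theta\qand
\omega_N=\big(1+a(r)+K\,r\,k(p,q)\big)\,\omega_0 ,
\]
so they extend analytically to $N$. The last density is positive on a
collar which does not depend on $K$. On the compact complement of this
collar, $K\Omega$ dominates $F^*\omega_\D$ when $K$ is large. Then
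$\omega_N$ is an area form, and by Lemma~\ref{slide} the time $\tau$ map
of $H_N$ makes $N$ a piece.

Glue three copies of $\D$ to $\Sigma$ to form a disk $B$, and glue $N$ to
$B$. The resulting surface $M$ has the genus of $S$. As before, its map
$f_M$ has positive metric entropy and elliptic islands.

Extend the Hamiltonian vector field of $H_N$ to a smooth vector field on
$M$, and let $G$ be its time $\tau$ map. Then $G$ is isotopic to the
identity, and $G^{-1}\circ f_M$ is supported in $B$. A surface
diffeomorphism supported in a disk is isotopic to the identity
\cite{Sm59}. Hence so is $f_M$, and we conclude by Lemma~\ref{moser}.
\qed

\end{document}
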